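\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\renewcommand{\L}{\Lambda}
\def\Z{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\KK{{\mathbb K}}
\def\Kk{{\mathcal K}}
\def\Ll{{\mathcal L}}
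\def\Oo{{\mathcal O}}
\def\Zz{{\mathcal Z}}
\def\Tt{{\mathcal T}}
\def\Ff{{\mathcal F}}

\begin{document}
\title[The isomorphism conjecture]{The isomorphism conjecture for Kumjian-Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complex Kumjian-Pask algebra of a higher-rank graph, viewed only as a ring, determines the Elliott invariant of the graph $C^*$-algebra when it is simple, and determines the ideal-related $KK$-class when all its ideals are graded. This proves the higher-rank form of the Abrams-Tomforde isomorphism conjecture for simple $\Zz$-stable algebras, for $\Oo_\infty$-stable algebras of graphs satisfying Condition~(K), and in particular for all finite graphs satisfying Condition~(K).
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask associated a $C^*$-algebra $C^*(\L)$ to each row-finite $k$-graph $\L$ without sources \cite{KP}. Its algebraic counterpart $\KP_R(\L)$ is due to Aranda Pino, Clark, an Huef and Raeburn \cite{ACHR}. They proved that $\KP_\CC(\L)$ is a dense subalgebra of $C^*(\L)$, and that the same conditions on $\L$ govern simplicity and ideals in the two algebras. The strongest possible explanation for this agreement would be that the ring $\KP_\CC(\L)$ determines $C^*(\L)$. That is far from formal, because a ring isomorphism need not respect the involution, the norm, the grading or the diagonal.

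For directed graphs this is the \emph{isomorphism conjecture} of Abrams and Tomforde, who proved it for simple algebras of row-finite graphs \cite{AT}. Ruiz and Tomforde dealt with many nonsimple algebras \cite{RT}, and Eilers, Restorff, Ruiz and S{\o}rensen with all unital ones \cite{ERRS}. In higher rank, the only results we know of assume that the isomorphism preserves the involution or the diagonal (see \cite{CR}).

Two things go wrong when one tries to raise the rank. First, the $K$-theory of $C^*(\L)$ is no longer the kernel and cokernel of a matrix, and it is not visible in the algebraic groups $K_0$ and $K_1$. The Bott class of $C(\TT^2)$ is already an example. Second, a simple stably finite $C^*(\L)$ need not be AF \cite{PRRS}, and its projections need not separate its traces. An algebra isomorphism can then carry positive traces to traces which are not positive (Example~\ref{circle}). We overcome both problems.

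We say that $\L$ satisfies \emph{Condition}~(K) if $\L\setminus H$ is aperiodic for every saturated hereditary set $H$ of vertices. We write $\Zz$ for the Jiang-Su algebra.

\begin{theorem}\label{main}
Let $\L$ and $\Gamma$ be row-finite higher-rank graphs without sources, possibly of different ranks. Suppose that $\KP_\CC(\L)$ and $\KP_\CC(\Gamma)$ are isomorphic as rings.
\begin{enumerate}
\item[(a)] The algebras $C^*(\L)$ and $C^*(\Gamma)$ are $KK$-equivalent.
\item[(b)] If $\KP_\CC(\L)$ is simple, then $C^*(\L)\otimes\Zz\cong C^*(\Gamma)\otimes\Zz$.
\item[(c)] If $\L$ satisfies Condition~\textup{(K)}, then $C^*(\L)\otimes\Oo_\infty\cong C^*(\Gamma)\otimes\Oo_\infty$.
\item[(d)] If $\L$ satisfies Condition~\textup{(K)} and $\L^0$ is finite, then $C^*(\L)\cong C^*(\Gamma)$.
\end{enumerate}
\end{theorem}

There is no restriction on the number of ideals in (c). The theorem falls short of the full conjecture in two ways. We do not prove that the tensor factors in (b) and (c) can always be removed, so these parts give $C^*(\L)\cong C^*(\Gamma)$ only when both algebras absorb them. For graphs which fail Condition~(K) we obtain only (a).

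Our arguments apply to a class of ample groupoids, which we describe in \S\ref{background} along with the results we quote. In \S\ref{sec:linear} we reduce to linear isomorphisms, and in \S\ref{sec:K} we recover topological $K$-theory from the algebra. The main new construction is in \S\ref{sec:traces}. There we use rank functions to identify a complex torus of representations over each ergodic measure, show that an isomorphism acts on these tori by monomial maps, and take phases to get a homeomorphism of trace simplices. We prove the isomorphism theorems in \S\ref{sec:iso}, and return to higher-rank graphs in \S\ref{sec:examples}.

\section{Background}\label{background}

We write $\odot$ for the algebraic tensor product over $\CC$. The algebras of finite matrices, trace-class operators and compact operators are $M_\infty\subset\Ll^1\subset\Kk$.

\subsection{Groupoids}
Our groupoids $G$ are second countable, Hausdorff and ample, with unit space $X$. The Steinberg algebra $A(G)$ is the span of the characteristic functions $1_B$ of compact open bisections. A continuous cocycle $c:G\to\Z^k$ gives a grading $\{A(G)_n\}$, and we say that a bisection $B$ has \emph{degree} $h$ if $c(B)\subset\{h\}$. A groupoid is \emph{AF} if it is an increasing union of compact open principal subgroupoids. Its Steinberg algebra is then an increasing union of finite-dimensional $C^*$-algebras.

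\begin{definition}
We call $G$ \emph{admissible} if it is equipped with a continuous cocycle $c:G\to\Z^k$, for some $k$, whose skew product $G\times_c\Z^k$ is AF.
\end{definition}

The path groupoid $G_\L$ of a $k$-graph is admissible \cite[\S5]{KP}, and satisfies $A(G_\L)=\KP_\CC(\L)$ and $C^*(G_\L)=C^*(\L)$ \cite{CFST,KP}. Transformation groupoids of $\Z^k$-actions on the Cantor set are admissible too. Admissibility passes to the restriction $G|_V$ to an open invariant set $V$. It also implies that $c$ is injective on each isotropy group.

Let $G$ be admissible. We index the matrix units of $M_\infty$ by $\Z^k$, and grade $A(G)\odot M_\infty$ by giving $A(G)_h\otimes e_{m,n}$ the degree $h+m-n$. Let $R_j$ be the sum of the components with degrees in $\Z^j\times\{0\}$. Then
\begin{equation}\label{tower}
R_0\cong A(G\times_c\Z^k),\qquad R_j=R_{j-1}\rtimes\Z,\qquad R_k=A(G)\odot M_\infty,
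\end{equation}
where the $j$th action is implemented by translation in the $j$th coordinate. The grading comes from an action of $\TT^k$ on $C_r^*(G)\otimes\Kk$, so the closure $\overline{R_j}$ is the $C^*$-crossed product of $\overline{R_{j-1}}$. Thus $C_r^*(G)$ is nuclear and satisfies the universal coefficient theorem (UCT). In particular $G$ is amenable, and we write $C^*(G)$ for its $C^*$-algebra.

A \emph{trace} on $A(G)$ is a linear functional $\omega$ with $\omega(ab)=\omega(ba)$. A positive trace $\tau$ extends boundedly to the corner $1_UC^*(G)1_U$ for each compact open $U\subset X$, and so gives a homomorphism $\tau_*:K_0(C^*(G))\to\mathbb R$.

\subsection{Homotopy $K$-theory}
We use Weibel's functor $KH$ from algebras, not necessarily unital, to spectra. We need the following facts, most of which are surveyed in \cite{Co}.

\begin{enumerate}
\item[(K1)] $KH$ takes extensions to fibre sequences, commutes with direct limits, and is $M_\infty$-stable \cite{W}.
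\item[(K2)] For $C^*$-algebras $C$ there are natural isomorphisms of $KH_n(C\otimes\Kk)$ onto the topological $K$-groups $K_n(C)$ \cite{Co}.
\item[(K3)] The map $KH(\Ll^1)\to KH(\Kk)$ is an equivalence, and $K_0(R\odot\Ll^1)\to KH_0(R\odot\Ll^1)$ is bijective for every algebra $R$ of countable dimension \cite[\S6]{CT2}.
\item[(K4)] For an algebra $R$ with an automorphism, consider the Toeplitz extension
\[
0\to R\odot M_\infty\to\Tt(R)\to R\rtimes\Z\to0.
\]
The inclusion $R\to\Tt(R)$ is a $KH$-equivalence \cite[\S7.4]{CT1}. For a $C^*$-algebra, the corresponding inclusion in the $C^*$-algebraic Toeplitz extension is an isomorphism in topological $K$-theory \cite{PV}.
\end{enumerate}
Here $\Tt(R)$ is the span of the elements $au^{i-j}\otimes S^iS^{*j}$, where $a\in R$, $u$ implements the automorphism and $S$ is the unilateral shift.

\subsection{Classification}
All $C^*$-algebras in this subsection are separable. A $C^*$-algebra $C$ over a space $Y$ has an ideal $C(W)$ for each open $W\subset Y$, and is \emph{tight} if $Y=\Prim C$.

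\begin{enumerate}
\item[(C1)] For unital simple nuclear $\Zz$-stable algebras satisfying the UCT, every isomorphism of the invariants $(K_0,[1],K_1,\text{trace simplex},\text{pairing})$ is induced by an isomorphism. This is the work of many authors; see \cite{CGSTW}.
\item[(C2)] For tight nuclear stable $\Oo_\infty$-stable algebras over $Y$, every invertible class in $KK(Y;C,C')$ is induced by an isomorphism over $Y$ (Kirchberg; see \cite{G2}). For tight nuclear algebras, $KK(Y;C,C')\cong E(Y;C,C')$ naturally \cite{G1}.
\item[(C3)] Let $Y$ be a finite $T_0$-space. Then $KK(Y)$ is the universal split exact stable functor, and is triangulated by mapping cones. Let $i_y\CC$ be $\CC$ placed at $y$, and let $W_y$ be the smallest open set containing $y$. Then $KK(Y;i_y\CC,C)=K_0(C(W_y))$. The localising subcategory generated by the $i_y\CC$ contains every nuclear $C$ for which all $C(W)$ satisfy the UCT \cite{MN}.
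\item[(C4)] Let $W_1,W_2,\dots$ be a base for $Y$, and let $Y_n$ be the finite $T_0$-space associated to the topology generated by $W_1,\dots,W_n$. Then $E(Y;C,C')\to\varprojlim E(Y_n;C,C')$ is surjective. A class in $E(Y;C,C')$ is invertible if its image in every $E(C(W),C'(W))$ is invertible \cite[\S3]{DM}.
\end{enumerate}

\section{Ring isomorphisms}\label{sec:linear}

From now on $G$ and $G'$ are admissible groupoids with unit spaces $X$ and $X'$, and we put $A:=A(G)$ and $A':=A(G')$.

\begin{prop}\label{linear}
If $A$ and $A'$ are isomorphic as rings, then they are isomorphic as complex algebras.
\end{prop}

\begin{proof}
The centroid of $A'$ is the ring of additive maps $\theta$ satisfying $\theta(ab)=\theta(a)b=a\theta(b)$. For compact open $U,V\subset X'$ we have $1_V\theta(1_U)=\theta(1_{U\cap V})=\theta(1_U)1_V$, so $\theta(1_U)$ is supported in the isotropy. For $y\in U$, restricting $\theta(1_U)$ to the isotropy group at $y$ gives a unital homomorphism $\operatorname{ev}_y$ from the centroid to a ring of Laurent polynomials, and $\operatorname{ev}_y$ does not depend on $U$. If every $\operatorname{ev}_y(\theta)$ is a scalar, then $\theta$ is multiplication by a locally constant invariant function on $X'$. This applies when $\theta$ is idempotent. It also applies when $\theta$ lies in a unital subfield, because a nonconstant Laurent polynomial $f$ and $1+f$ cannot both be invertible.

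Let $\phi:A\to A'$ be a ring isomorphism, and put $\theta_\zeta(b)=\phi(\zeta\phi^{-1}(b))$ for $\zeta\in\CC$. Then $\sigma_y(\zeta):=\operatorname{ev}_y(\theta_\zeta)$ defines field embeddings $\sigma_y:\CC\to\CC$ which are constant along orbits. So $\Theta(b)(g):=\sigma_{r(g)}(b(g))$ is an injective ring endomorphism of $A'$ which fixes each $1_B$ and satisfies $\Theta(\zeta b)=\theta_\zeta(\Theta(b))$.

To see that $\Theta$ is onto, it suffices to find $\zeta1_U$ in its range. By the first paragraph applied to $A$, multiplication by $\zeta$ on $A'$ corresponds to multiplication by a locally constant invariant function on $X$. This function takes finitely many values $\zeta_i$ on the range of the support of $\phi^{-1}(1_U)$. Its level sets give idempotents in the centroid, and these correspond to clopen invariant sets $V_i\subset X'$. Hence
\[
\zeta1_U=\sum_i\theta_{\zeta_i}(1_{U\cap V_i})=\Theta\Big(\sum_i\zeta_i1_{U\cap V_i}\Big).
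\]
Now $\Theta^{-1}\circ\phi$ is a linear isomorphism.
\end{proof}

In the next three sections, $\phi:A\to A'$ is an isomorphism of complex algebras.

\section{$K$-theory}\label{sec:K}

\begin{theorem}\label{compare}
For every $C^*$-algebra $D$, the natural map
\[
KH\big(A\odot(D\otimes\Kk)\big)\to KH\big(C^*(G)\otimes D\otimes\Kk\big)
\]
is an equivalence. The natural map $K_0(A\odot\Ll^1)\to K_0(C^*(G))$ is bijective.
\end{theorem}

\begin{proof}
Let $J\to\overline J$ be either the identity map of $D\otimes\Kk$ or the inclusion $\Ll^1\to\Kk$. Call a dense $*$-subalgebra $R$ of a nuclear $C^*$-algebra $\overline R$ \emph{good} if $KH(R\odot J)\to KH(\overline R\otimes\overline J)$ is an equivalence. By (K2), the target computes topological $K$-theory.

Finite-dimensional $C^*$-algebras are good by (K1) and (K3). Both theories are continuous, so the algebra $R_0$ of \eqref{tower} is good. Both are stable, so $R$ is good if and only if $R\odot M_\infty$ is. Suppose that $R_{j-1}$ is good. Applying (K4) to $R_{j-1}\odot J$ and to $\overline{R_{j-1}}\otimes\overline J$ shows that $\Tt(R_{j-1})$ is good. The algebraic Toeplitz extension maps to the $C^*$-algebraic one, so $R_j$ is good by the five lemma. Thus $R_k$ is good, and so is $A$. The second assertion now follows from (K3).
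\end{proof}

The next lemma says that $K$-theory sees a trace only through its values on the diagonal. We do not assume positivity.

\begin{lemma}\label{diagonal}
Let $\omega$ be a trace on $A$ with $\omega(1_U)=0$ for all compact open $U\subset X$. If $e$ is an idempotent matrix over the unitization of $A\odot\Ll^1$, with scalar part $e_0$, then $(\omega\otimes\Tr)(e-e_0)=0$. In particular, $\omega$ vanishes on every idempotent in $A$.
\end{lemma}

\begin{proof}
Let $\omega_n$ be the composition of $\omega$ with the projection onto $A_n$. It is again a trace. Let $\partial_j$ be the derivation which multiplies $A_n$ by $n_j$. Then $\partial_je=[[\partial_je,e],e]$ is a commutator, so
\[
n_j(\omega_n\otimes\Tr)(e-e_0)=(\omega_n\otimes\Tr)(\partial_je)=0.
\]
Thus only $\omega_0$ can contribute. Since $c$ is injective on isotropy, each compact open bisection of degree $0$ in $G\setminus X$ is a finite disjoint union of compact open bisections $B$ with $r(B)\cap s(B)=\emptyset$. For these, $\omega(1_B)=\omega(1_{s(B)}1_B)=0$. So $\omega_0=0$.
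\end{proof}

\begin{cor}\label{kappa}
There is an isomorphism $\kappa:K_*(C^*(G))\to K_*(C^*(G'))$ such that $\kappa[e]=[\phi(e)]$ for every idempotent $e\in A$. If $\tau$ and $\tau'$ are positive traces on $A$ and $A'$ with $\tau(1_U)=\tau'(\phi(1_U))$ for all compact open $U\subset X$, then $\tau'_*\circ\kappa=\tau_*$.
\end{cor}

\begin{proof}
Use Theorem~\ref{compare} to transport the isomorphism $KH(\phi\odot\operatorname{id}_\Kk)$. By the second assertion of that theorem, each class in $K_0(C^*(G))$ has the form $[e]-[e_0]$ with $e$ as in Lemma~\ref{diagonal}, and $\kappa$ acts by applying $\phi\odot\operatorname{id}$ to $e$. The two pairings are $(\tau\otimes\Tr)(e-e_0)$ and $((\tau'\circ\phi)\otimes\Tr)(e-e_0)$. They agree by the lemma.
\end{proof}

\begin{remark}
For Leavitt path algebras, the comparison with stable coefficients is due to Ara, Brustenga and Corti\~nas \cite{ABC}. Theorem~\ref{compare} follows their idea, using the tools of Corti\~nas and Thom. In \S\ref{sec:iso} it will matter that it is a natural equivalence of spectra, and not just an isomorphism of groups.
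\end{remark}

\section{Traces}\label{sec:traces}

In this section $G$ and $G'$ are minimal. Fix an idempotent $p$ which generates $A$ as an ideal, such as $1_U$ for a nonempty compact open $U$. Let $T$ be the set of positive traces on $A$ with $\tau(p)=1$, with the topology of pointwise convergence. Define $T'$ in the same way using $\phi(p)$. These are the trace simplices of full unital corners, and so are metrizable Choquet simplices, possibly empty.

\begin{theorem}\label{traces}
There is an affine homeomorphism $\Psi:T'\to T$ such that $\Psi(\tau')(1_U)=\tau'(\phi(1_U))$ for all $\tau'\in T'$ and all compact open $U\subset X$.
\end{theorem}

We first match up the invariant measures, then the extreme traces, and finally prove continuity.

Each positive trace restricts to an invariant Radon measure on $X$, and each invariant Radon measure $\mu$ gives a positive trace $\tau_\mu(a)=\int_Xa\,d\mu$. Let $M$ be the simplex of invariant measures with $\tau_\mu\in T$, and define $M'$ similarly. By Lemma~\ref{diagonal}, the measure of each $\tau\in T$ belongs to $M$. By minimality, the measures in $M$ have full support.

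\begin{lemma}\label{measures}
The formula $\mu(U)=\tau_{\mu'}(\phi(1_U))$ defines an affine homeomorphism $\mu'\mapsto\mu$ of $M'$ onto $M$.
\end{lemma}

\begin{proof}
Idempotents in a $C^*$-algebra are equivalent to projections. So the trace $\tau_{\mu'}\circ\phi$ is nonnegative on idempotents, and the formula defines an invariant measure $\mu$. Lemma~\ref{diagonal} gives $\tau_\mu(e)=\tau_{\mu'}(\phi(e))$ for every idempotent $e$. Taking $e=p$ shows that $\mu\in M$. Taking $e=\phi^{-1}(1_{U'})$ shows that the same construction for $\phi^{-1}$ recovers $\mu'$. Both constructions are affine and continuous.
\end{proof}

\subsection{Factor representations}
Let $\mu\in M$ be ergodic. The subgroup $c(G^x_x)$ of $\Z^k$ is constant on orbits, so it is almost everywhere equal to a fixed subgroup $H_\mu$.

Let $(N,\tr)$ be a semifinite factor. The \emph{rank} $\rk x$ of an affiliated operator $x$ is the trace of its range projection. The affiliated operators of finite rank form an algebra $\Ff$, which is complete in the metric $\rk(x-y)$. A \emph{factor representation over $\mu$} is an algebra homomorphism $\pi$ of $A$ onto a weakly dense subalgebra of some such $N$, satisfying $\rk\pi(1_U)=\mu(U)$ for all compact open $U$. It need not preserve adjoints.

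Give $G$ the measure which assigns $\mu(s(S))$ to a Borel bisection $S$, and write $|f|$ for the measure of $\{g:f(g)\neq0\}$. Let $A_\mu$ be the algebra spanned by the characteristic functions of Borel bisections of finite measure, modulo null sets. For $a\in A$ we have $\rk\pi(a)\leq|a|$. Each Borel bisection of finite measure can be approximated in measure by compact open bisections, and multiplication of bisections is continuous for this approximation. So $\pi$ extends to a homomorphism $A_\mu\to\Ff$ with $\rk\pi(f)\leq|f|$, and $\rk\pi(1_E)=\mu(E)$ for Borel sets $E\subset X$ of finite measure.

For $h\in H_\mu$ and a nonempty compact open set $U$, let $z_{h,U}\in A_\mu$ be the characteristic function of $\{g:r(g)=s(g)\in U,\ c(g)=h\}$. It is central in $1_UA_\mu1_U$. Let $q$ be the range projection of $e:=\pi(1_U)$. Then $x\mapsto xq$ identifies $e\Ff e$ with $q\Ff q$, and takes $\pi(1_UA1_U)$ to a weakly dense subalgebra of the factor $qNq$. The bounded operators commuting with a closed operator form a weakly closed set, so the image of $z_{h,U}$ is a scalar:
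\[
\pi(z_{h,U})=\lambda(h)\pi(1_U).
\]
The scalar does not depend on $U$, and $\lambda:H_\mu\to\CC^\times$ is a homomorphism. We call it the \emph{character} of $\pi$. The function $a\mapsto\rk\pi(a)$ on $A$ determines $\lambda$. Indeed, if $a_n\in A$ and $|a_n-z_{h,U}|\to0$, then $\lambda(h)$ is the only scalar $\zeta$ with $\rk\pi(a_n-\zeta1_U)\to0$.

Every character occurs. Let $\pi_\mu$ be the natural representation of $A$ in the von Neumann algebra of the orbit equivalence relation of $(G,\mu)$. For $w\in(\CC^\times)^k$, let $\gamma_w$ be the automorphism which multiplies $A_n$ by $w^n$. Then $\pi_\mu\circ\gamma_w$ is a factor representation with character $h\mapsto w^h$, and every homomorphism $H_\mu\to\CC^\times$ extends to $\Z^k$.

\begin{lemma}\label{matrix}
Let $U\subset X$ be nonempty, compact and open, let $a\in1_UA1_U$, and let $\epsilon>0$. There is an $n\times n$ matrix $L$ over $\CC[H_\mu]$ such that
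\[
\Big|\frac{\rk\pi(a-\zeta1_U)}{\mu(U)}-\frac{\rank(\lambda(L)-\zeta)}{n}\Big|<\epsilon
\]
for all $\zeta\in\CC$ and all factor representations $\pi$ over $\mu$, where $\lambda$ is the character of $\pi$. In particular, $\lambda$ determines $\rk\circ\,\pi$.
\end{lemma}

\begin{proof}
The orbit relation on $U$ is amenable, and hence hyperfinite \cite{CFW}. Given $\delta>0$, choose a Borel subrelation with finite classes such that the $g$ in the support of $a$ for which $r(g)$ and $s(g)$ are unrelated form a set of measure less than $\delta$. In a Borel fashion, list each class as $x_1,\dots,x_m$ and choose $g_i\in G$ from $x_1$ to $x_i$. Each element of $G$ from $x_j$ to $x_i$ is uniquely $g_ihg_j^{-1}$ with $h\in G^{x_1}_{x_1}\cong H_\mu$. So the restriction of $a$ to a class is a matrix over $\CC[H_\mu]$.

Since $a$ takes finitely many values, only countably many matrices $L_l$ occur. The classes with matrix $L_l$ give matrix units $e^l_{ij}$ in $A_\mu$. If $L_l$ has size $n_l$ and $t_l:=|e^l_{11}|$, then $\sum_lt_ln_l=\mu(U)$. For large $l_0$ and every $\zeta$, the function $a-\zeta1_U$ differs from
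\[
\sum_{l\leq l_0}\sum_{i,j}(L_l-\zeta)_{ij}\,e^l_{ij}
\]
on a set of measure less than $2\delta$; here $h\in H_\mu$ acts as $z_{h,U}$. By row and column reduction, the image of this sum under $\pi$ has rank $\sum_{l\leq l_0}t_l\rank(\lambda(L_l)-\zeta)$. So we can take $\delta$ small, and let $L$ be block diagonal with each $L_l$ repeated a number of times nearly proportional to $t_l$.
\end{proof}

\begin{prop}\label{monomial}
Let $\mu\in M$ and $\mu'\in M'$ be corresponding ergodic measures. There are an isomorphism $\theta:H_\mu\to H_{\mu'}$ and a homomorphism $\rho:H_\mu\to\CC^\times$ with the following property. If $\pi'$ is a factor representation over $\mu'$ with character $\lambda'$, then $\pi'\circ\phi$ is a factor representation over $\mu$ with character $\rho\cdot(\lambda'\circ\theta)$.
\end{prop}

\begin{proof}
The rank of a bounded idempotent equals its trace. So Lemma~\ref{diagonal} shows that $\tr\circ\,\pi'$ and $\tau_{\mu'}$ agree on idempotents, and $\pi'\circ\phi$ is a factor representation over $\mu$. Characters and rank functions determine each other, and so composition with $\phi$ induces a bijection
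\[
F:\Hom(H_{\mu'},\CC^\times)\to\Hom(H_\mu,\CC^\times).
\]
Fix $h\in H_\mu$, and put $f(\lambda'):=F(\lambda')(h)$. We claim that $f$ is a Laurent polynomial.

Choose a nonempty compact open $U'\subset X'$, put $e=\phi^{-1}(1_{U'})$, and choose $U$ with $e\in1_UA1_U$. Take $a\in A$ with $|a-z_{h,U}|<\mu'(U')/4$, and set $b=\phi(eae)$. Then
\[
\rk\pi'\big(b-f(\lambda')1_{U'}\big)<\mu'(U')/4
\]
for every $\pi'$. By Lemma~\ref{matrix} there is an $n\times n$ matrix $L$ over $\CC[H_{\mu'}]$ with $\rank(\lambda'(L)-f(\lambda'))<n/2$ for every $\lambda'$. Thus $f(\lambda')$ is an eigenvalue of $\lambda'(L)$ of multiplicity greater than $n/2$.

Factor the characteristic polynomial of $L$ as $\prod_jP_j^{m_j}$, where the $P_j\in\CC[H_{\mu'}][t]$ are distinct, monic and irreducible. For generic $\lambda'$, the polynomial $\prod_j\lambda'(P_j)$ has simple roots, and so some $m_j$ exceeds $n/2$. This $P_j$ must be linear, say $P_j=t-f_0$. A matrix has at most one eigenvalue of multiplicity greater than $n/2$, so $f(\lambda')=\lambda'(f_0)$ for all $\lambda'$. This proves the claim.

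Since $f$ never vanishes, $f_0$ is a monomial, and $F(\lambda')(h)=\rho(h)\lambda'(\theta(h))$ for unique $\rho(h)\in\CC^\times$ and $\theta(h)\in H_{\mu'}$. Uniqueness makes $\rho$ and $\theta$ homomorphisms. Finally, $\theta$ is bijective because $F$ is.
\end{proof}

Let $B$ be a compact open bisection of degree $h$. We write $X_q(B)$ for the set of points of least period $q$ under the partial homeomorphism defined by $B$, and $\Fix B:=X_1(B)$. Notice that $\mu(X_q(B))=0$ unless $qh\in H_\mu$; we omit such null terms from our sums. For $\ell\in\CC^\times$, let $u_q(\ell)$ be the uniform probability measure on the $q$th roots of $\ell$.

\begin{lemma}\label{eigen}
Let $\pi$ be a factor representation over $\mu$ with character $\lambda$, and let $\zeta\neq0$. Then the trace of the projection onto $\ker(\pi(1_B)-\zeta)$ is the mass at $\zeta$ of the measure $\sum_q\mu(X_q(B))\,u_q(\lambda(qh))$.
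\end{lemma}

\begin{proof}
With $U=r(B)\cup s(B)$, this trace is $\mu(U)-\rk\pi(1_B-\zeta1_U)$. The sets $X_q(B)$ and the complement $E$ of their union in $U$ reduce $1_B$, so we can compute on each separately. Over $X_q(B)$, the operator $\pi(1_B)$ is a cyclic $q\times q$ matrix with $q$th power $\lambda(qh)$, relative to matrix units of rank $\mu(X_q(B))/q$. Almost every point of $E$ lies on a finite chain or a two-sided infinite orbit. So by Rokhlin's lemma, $1_B1_E$ becomes nilpotent after a change on a set of arbitrarily small measure, and $E$ contributes nothing.
\end{proof}

\subsection{The map on traces}
The extreme points of $T$ are the traces
\[
\tau_{\mu,\chi}(1_B)=\chi(h)\,\mu(\Fix B)\qquad\text{for $B$ of degree $h$},
\]
where $\mu\in M$ is ergodic and $\chi:H_\mu\to\TT$ is a character (see \cite{N}). The GNS representation of $\tau_{\mu,\chi}$ is a factor representation over $\mu$ with character $\chi$. We write $\partial T$ for the set of extreme points, and $P_\tau$ for the unique probability measure on $\partial T$ with barycentre $\tau$.

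Put $\ph(\zeta)=\zeta/|\zeta|$. In the notation of Proposition~\ref{monomial}, we define
\begin{equation}\label{defPsi}
\Psi(\tau_{\mu',\chi'}):=\tau_{\mu,\chi},\qquad\text{where }\chi=(\ph\circ\rho)\cdot(\chi'\circ\theta).
\end{equation}
This is a bijection of $\partial T'$ onto $\partial T$, and its inverse is the map constructed in the same way from $\phi^{-1}$.

For $\tau'\in T'$, $b\in1_{U'}A'1_{U'}$ and $\zeta\neq0$, write $y=b-\zeta1_{U'}$ and put
\[
\mult(\tau',b,\zeta):=\inf_{j\geq1}\tau'\big((1_{U'}+j\,y^*y)^{-1}\big),
\]
with the inverse taken in the corner. This is the trace of the $\zeta$-eigenspace of $b$ in the GNS representation. As a decreasing limit of continuous functions which are affine in $\tau'$, it is upper semicontinuous in $(\tau',\zeta)$ and commutes with barycentres. For $q\geq2$ the function $\ph$ has mean zero under $u_q(\ell)$, so Lemma~\ref{eigen} gives
\[
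\Psi(\tau')(1_B)=\sum_{\zeta\neq0}\ph(\zeta)\mult(\tau',\phi(1_B),\zeta)\qquad\text{for }\tau'\in\partial T'.
\]
This is a sum over the countable sections of a Borel set, so $\Psi$ is Borel by the Lusin-Novikov theorem. We can therefore extend $\Psi$ to an affine bijection $T'\to T$ by requiring $P_{\Psi(\tau')}=\Psi_*P_{\tau'}$. It covers the map of Lemma~\ref{measures}.

\begin{lemma}\label{limit}
If $\tau'_n\in\partial T'$ and $\tau'_n\to\tau'\in T'$, then $\Psi(\tau'_n)\to\Psi(\tau')$.
\end{lemma}

\begin{proof}
By compactness we may suppose that $\tau_n:=\Psi(\tau'_n)$ converges to some $\tau$. We must show that $\tau$ equals $\sigma:=\Psi(\tau')$. By Lemma~\ref{measures}, $\tau$ and $\sigma$ restrict to the same measure $\mu$. Let $\mu=\int m\,dQ(m)$ be its ergodic decomposition. Then $P_\tau$ and $P_\sigma$ both project onto $Q$. For $h\in H_m$, let $\tau^{m,h}$ be the conditional distribution of $\chi(h)$ given $m$, when $\tau_{m,\chi}$ has distribution $P_\tau$. Define $\sigma^{m,h}$ in the same way.

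For finite measures on $\TT$, write $\alpha\preceq\beta$ if $\alpha$ is the sum of a multiple of Haar measure and an atomic measure dominated by $\beta$. This relation is closed under limits in total variation. We will prove that
\begin{equation}\label{claim}
\tau^{m,h}\preceq\sigma^{m,h}\quad\text{for almost every $m$ and all $h\in H_m$.}
\end{equation}

To see that this suffices, apply \eqref{claim} to $\phi^{-1}$ and the sequence $\tau_n$. This compares $\tau'=\Psi^{-1}(\sigma)$ with $\Psi^{-1}(\tau)$. By \eqref{defPsi}, their conditional distributions at $(m',\theta(h))$ are $\sigma^{m,h}$ and $\tau^{m,h}$, rotated through a common angle. Thus $\sigma^{m,h}\preceq\tau^{m,h}$ as well. These two probability measures therefore have the same atoms and are otherwise multiples of Haar measure, so they are equal. For $B$ of degree $h$ we then get
\[
\tau(1_B)=\int m(\Fix B)\int_\TT z\,d\tau^{m,h}(z)\,dQ(m)=\sigma(1_B).
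\]

To prove \eqref{claim}, fix a compact open bisection $B$ of degree $h$. For an extreme trace $\omega=\tau_{m,\chi}$, let $\eta_B^\omega$ be the measure
\[
\sum_qm(X_q(B))\,u_q(\chi(qh))
\]
plus the multiple of Haar measure which brings the total mass up to $m(s(B))$. Define $\eta_B^\omega$ for all $\omega\in T$ by integrating against $P_\omega$. Its total mass is $\omega(1_{s(B)})$, and its $j$th moment is $\omega(1_B^j)$ for $j\geq1$. So $\omega\mapsto\eta_B^\omega$ is weak$^*$ continuous. We first show that $\eta_B^\tau\preceq\eta_B^\sigma$.

Let $\mu_n$ be the measure of $\tau_n$. Let $\lambda_n$ be the character of the GNS representation of $\tau'_n$ composed with $\phi$, so that $\tau_n=\tau_{\mu_n,\ph\circ\lambda_n}$. After passing to a subsequence, $\mu_n(X_q(B))\to f_q$ for every $q$. If $f_q>0$, then for large $n$ Lemma~\ref{eigen} gives
\[
\|\phi(1_{B^{-1}})\|^{-q}\leq|\lambda_n(qh)|\leq\|\phi(1_B)\|^q.
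\]
So we may also suppose that $\lambda_n(qh)\to\ell_q\in\CC^\times$ whenever $f_q>0$. Put $\nu=\sum_qf_q\,u_q(\ell_q)$. Comparing moments shows that $\eta_B^\tau$ is $\ph_*\nu$ plus a multiple of Haar measure.

Fix $\zeta\neq0$ and a finite nonempty set $I$ of indices $q$ with $f_q>0$ and $\zeta^q=\ell_q$. Let $q_0=\gcd I$. Since each $\lambda_n$ is a homomorphism, $\lambda_n(q_0h)\to\zeta^{q_0}$. So there are $\zeta_n\to\zeta$ with $\zeta_n^q=\lambda_n(qh)$ for all $q\in I$. Upper semicontinuity and Lemma~\ref{eigen} give
\[
\mult(\tau',\phi(1_B),\zeta)\geq\limsup_n\mult(\tau'_n,\phi(1_B),\zeta_n)\geq\sum_{q\in I}f_q/q.
\]
Hence
\[
\nu(\{\zeta\})\leq\mult(\tau',\phi(1_B),\zeta)=\int\mult(\omega',\phi(1_B),\zeta)\,dP_{\tau'}(\omega').
\]
Now sum over the atoms $\zeta$ of $\nu$ with a given phase $z$, and use Lemma~\ref{eigen} inside the integral. We get
\[
\ph_*\nu(\{z\})\leq\int\eta_B^{\Psi(\omega')}(\{z\})\,dP_{\tau'}(\omega')=\eta_B^\sigma(\{z\}).
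\]
Thus $\eta_B^\tau\preceq\eta_B^\sigma$ for every $B$.

Next we localise. Given a Borel set $S\subset\Fix B$, choose compact open sets $V\subset s(B)$ with $\mu(V\triangle S)\to0$. Then $\eta^\tau_{BV}\to\int m(S)\,\tau^{m,h}\,dQ(m)$ in total variation, and likewise for $\sigma$. Take $S$ to be the intersection of $\Fix B$ with an invariant Borel set. By the ergodic decomposition, we obtain
\[
\int_\Omega m(\Fix B)\,\tau^{m,h}\,dQ(m)\preceq\int_\Omega m(\Fix B)\,\sigma^{m,h}\,dQ(m)
\]
for every Borel set $\Omega$ of ergodic measures. The atoms of the left-hand sides all lie in one countable set $Z$, namely the set of atoms when $\Omega$ is everything. Since $\Omega$ is arbitrary, two things follow for almost every $m$ with $m(\Fix B)>0$. First, $\tau^{m,h}(\{z\})\leq\sigma^{m,h}(\{z\})$ for all $z\in Z$. Second, the restriction of $\tau^{m,h}$ to $\TT\setminus Z$ has vanishing $j$th moment for all $j\neq0$. So $\tau^{m,h}\preceq\sigma^{m,h}$ for these $m$. There are countably many $B$, and whenever $h\in H_m$ some $B$ of degree $h$ has $m(\Fix B)>0$. This proves \eqref{claim}.
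\end{proof}

\begin{proof}[Proof of Theorem~\ref{traces}]
Only continuity remains. Let $K$ be the closure of $\partial T'$. Lemma~\ref{limit} and a diagonal argument show that $\Psi$ is continuous on $K$. Let $R$ be a probability measure on $K$ with barycentre $\tau'$. Then $\int P_\omega\,dR(\omega)$ is carried by $\partial T'$ and has barycentre $\tau'$, so it equals $P_{\tau'}$. Hence $\Psi(\tau')=\int_K\Psi\,dR$, which depends continuously on $R$. The barycentre map is a continuous surjection between compact Hausdorff spaces, and so is a quotient map. Thus $\Psi$ is a continuous bijection of $T'$ onto $T$, and hence a homeomorphism.
\end{proof}

\begin{remark}
The description of traces by measures and characters of isotropy groups is Neshveyev's \cite{N}. Completing in the rank metric and approximating by finite matrices are familiar methods in the theory of $L^2$-invariants (see \cite{El,Th}). Their use in Proposition~\ref{monomial} and Lemma~\ref{limit} appears to be new.
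\end{remark}

\section{The isomorphism theorems}\label{sec:iso}

We say that $G$ \emph{has only dynamical ideals} if every ideal of $A(G)$ has the form $A(G|_V)$, and every closed ideal of $C^*(G)$ has the form $C^*(G|_V)$, for an open invariant set $V$.

\begin{theorem}\label{simple}
Let $G$ and $G'$ be admissible, and suppose that $A(G)$ and $A(G')$ are isomorphic simple rings. Then $C^*(G)\otimes\Zz\cong C^*(G')\otimes\Zz$.
\end{theorem}

\begin{theorem}\label{nonsimple}
Let $G$ and $G'$ be admissible with only dynamical ideals, and suppose that $A(G)$ and $A(G')$ are isomorphic rings. Then $C^*(G)\otimes\Oo_\infty\cong C^*(G')\otimes\Oo_\infty$.
\end{theorem}

By Proposition~\ref{linear} we may use a linear isomorphism $\phi$. Both proofs first produce a stable isomorphism, and the next lemma removes the stabilisation. We identify an algebra with a corner of its stabilisation.

\begin{lemma}\label{destabilise}
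Let $\mathcal D$ be $\Zz$ or $\Oo_\infty$. Suppose that
\[
\Phi:C^*(G)\otimes\mathcal D\otimes\Kk\to C^*(G')\otimes\mathcal D\otimes\Kk
\]
is an isomorphism, and that the idempotents $\Phi(1_U\otimes1)$ and $\phi(1_U)\otimes1$ are equivalent for every compact open $U\subset X$. Then $C^*(G)\otimes\mathcal D\cong C^*(G')\otimes\mathcal D$.
\end{lemma}

\begin{proof}
Partition $X$ into compact open sets $U_i$, and put $p_i=1_{U_i}$. Let $r_n\in C^*(G')$ be the range projection of $\phi(p_1+\dots+p_n)$, and let $r_0=0$. The $r_n$ increase, and they form an approximate identity because each $b\in A'$ satisfies $r_nb=b$ for large $n$. Put $q_n=r_n-r_{n-1}$. The right modules generated by $q_n$ and by $\phi(p_n)$ are both isomorphic to $r_nC^*(G')/r_{n-1}C^*(G')$, so $q_n$ is equivalent to $\phi(p_n)$. Hence there are partial isometries $v_i$ from $\Phi(p_i\otimes1)$ to $q_i\otimes1$. Now $x\mapsto\sum_{i,j}v_i\Phi(x)v_j^*$ defines compatible isomorphisms between the corners cut out by the two approximate identities, and extends to the required isomorphism.
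\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Both groupoids are minimal and effective, and both $C^*$-algebras are simple \cite{BCFS}. Let $p=1_U$ for a nonempty compact open $U$, and let $p'$ be the range projection of $\phi(p)$. Corollary~\ref{kappa} and Theorem~\ref{traces} give an isomorphism $(\kappa,\Psi)$ between the invariants of $pC^*(G)p\otimes\Zz$ and $p'C^*(G')p'\otimes\Zz$, including the units and the pairings. By (C1) it is induced by an isomorphism. Both corners are full, so stabilising gives an isomorphism $\Phi$ of $C^*(G)\otimes\Zz\otimes\Kk$ onto $C^*(G')\otimes\Zz\otimes\Kk$ which induces $\kappa$.

A unital simple nuclear $\Zz$-stable algebra is purely infinite or has stable rank one \cite{Ro}. In either case, nonzero projections in its stabilisation are equivalent as soon as they have the same $K_0$-class. So Lemma~\ref{destabilise} applies.
\end{proof}

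For nonsimple algebras, an isomorphism between diagrams of $K$-groups need not come from ideal-related $KK$-theory. A natural equivalence of spectra does. Let $Y$ be a finite $T_0$-space, and let $\mathcal S$ be the $\infty$-category of spectrum-valued functors of a pair $(W,D)$, where $W$ is open in $Y$ and $D$ is a separable $C^*$-algebra. Each separable $C^*$-algebra $C$ over $Y$ gives an object
\[
\KK_C(W,D):=KH\big((C(W)\otimes_{\max}D)\otimes\Kk\big)
\]
of $\mathcal S$. We write $[\,\cdot\,,\,\cdot\,]$ for homotopy classes of maps in $\mathcal S$.

\begin{lemma}\label{faithful}
The functor $C\mapsto\KK_C$ into the homotopy category of $\mathcal S$ factors through $KK(Y)$. If $C$ is nuclear and every $C(W)$ satisfies the UCT, then $KK(Y;C,C')\to[\KK_C,\KK_{C'}]$ is bijective for every $C'$.
\end{lemma}

\begin{proof}
Equivalences in $\mathcal S$ are detected on homotopy groups, and those of $\KK_C(W,D)$ are $K_*(C(W)\otimes_{\max}D)$. With (K1), this shows that the functor is stable and homotopy invariant, takes extensions to fibre sequences, and preserves countable direct sums. So it gives a triangulated functor on $KK(Y)$. The algebras $C$ for which the map is bijective for all $C'$ then form a localising subcategory. By (C3), it suffices to consider $C=i_y\CC$.

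Put $\mathbf K(D)=KH(D\otimes\Kk)$. Then $\KK_C(W,\cdot\,)$ is $\mathbf K$ if $W\supset W_y$, and is $0$ otherwise. Thus $\KK_C$ is the left Kan extension of $\mathbf K$ from $W_y$, and maps $\KK_C\to\KK_{C'}$ are the same as natural transformations $\mathbf K\to\KK_{C'}(W_y,\cdot\,)$. These two functors of $D$ invert $KK$-equivalences and take extensions to fibre sequences. So they are exact functors on the stable $\infty$-category obtained by inverting the $KK$-equivalences, whose homotopy category is $KK$ \cite[\S3]{LN}. On that category $\mathbf K$ is corepresented by $\CC$, because $\pi_0\mathbf K(D)=KK(\CC,D)$. The Yoneda lemma now gives $[\KK_C,\KK_{C'}]=K_0(C'(W_y))$. This identification and the one in (C3) are both evaluation at $[1]\in K_0(\CC)$, so the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsimple}]
Put $C=C^*(G)$, $C'=C^*(G')$ and $Y=\Prim C$. The isomorphism $\phi$ identifies the ideal lattices of $A$ and $A'$, and hence those of $C$ and $C'$. So both $C^*$-algebras are tight over $Y$. For open $W\subset Y$, the ideals $C(W)$ and $C'(W)$ are the closures of ideals $A(W)$ and $A'(W)=\phi(A(W))$. These belong to admissible groupoids. So Theorem~\ref{compare} gives equivalences
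\begin{equation}\label{zigzag}
\begin{aligned}
\KK_C(W,D)&\xleftarrow{\ \simeq\ }KH\big(A(W)\odot(D\otimes\Kk)\big)\\
&\xrightarrow{\ \phi\ }KH\big(A'(W)\odot(D\otimes\Kk)\big)\xrightarrow{\ \simeq\ }\KK_{C'}(W,D),
\end{aligned}
\end{equation}
which are natural in $W$ and $D$.

Let $W_1,W_2,\dots$ be the open sets corresponding to the ideals generated by the projections $1_U$. They form a base for $Y$. Let $Y_n$ be as in (C4). By Lemma~\ref{faithful}, the restriction of \eqref{zigzag} to the open sets of $Y_n$ comes from a unique class $x_n\in KK(Y_n;C,C')$. By uniqueness the $x_n$ are compatible, and so their images in $E$-theory lift to a class $x\in E(Y;C,C')$.

The class $x$ induces an isomorphism $K_*(C(W))\to K_*(C'(W))$ whenever $W$ is a finite union of the $W_i$. By continuity of $K$-theory, it does so for every open $W$. All these ideals satisfy the UCT, so $x$ is invertible by (C4). By (C2), it is induced by an isomorphism $\Phi:C\otimes\Oo_\infty\otimes\Kk\to C'\otimes\Oo_\infty\otimes\Kk$ over $Y$.

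Suppose that $1_U$ generates $C(W_i)$. Then $\Phi(1_U\otimes1)$ and the range projection of $\phi(1_U)\otimes1$ are full in $C'(W_i)\otimes\Oo_\infty\otimes\Kk$. By \eqref{zigzag}, they have the same class in the $K_0$-group of this ideal. Nonzero projections in an $\Oo_\infty$-stable algebra are properly infinite, so the two are equivalent \cite{Cu}. Now Lemma~\ref{destabilise} applies.
\end{proof}

\begin{remark}
The plan of passing from the ring to a classifying invariant is that of \cite{AT,RT}. When $Y$ is a point, Lemma~\ref{faithful} is a form of the known description of the bootstrap class by module spectra over topological $K$-theory \cite{DEKM}.
\end{remark}

\section{Examples and applications}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{main}]
The groupoids $G_\L$ and $G_\Gamma$ are admissible. Part (a) follows from Proposition~\ref{linear}, Corollary~\ref{kappa} and the UCT. Part (b) is a case of Theorem~\ref{simple}.

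Suppose that $\L$ satisfies Condition~(K). Then every ideal of $\KP_\CC(\L)$ is generated by vertex idempotents \cite[Corollary~5.7]{ACHR}, so every ideal of $\KP_\CC(\Gamma)$ is generated by idempotents. Such an ideal is invariant under the derivations $\partial_j$, because $\partial_je=(\partial_je)e+e(\partial_je)$. It is therefore graded, and $\Gamma$ satisfies Condition~(K) by \cite[Theorem~5.6]{ACHR}. Under Condition~(K), the closed ideals of the $C^*$-algebras are also generated by vertex projections \cite{RSY,RS}. So both groupoids have only dynamical ideals, and (c) follows from Theorem~\ref{nonsimple}.

If in addition $\L^0$ is finite, then both rings are unital, and $\Gamma^0$ is finite too. Each of the two $C^*$-algebras then has a finite composition series. Its simple subquotients are Morita equivalent to $C^*$-algebras of higher-rank graphs with finitely many vertices and no sources. Such graphs contain cycles, so these subquotients are purely infinite \cite[Corollary~5.7]{ES}, and hence $\Oo_\infty$-stable by Kirchberg's absorption theorem. Since $\Oo_\infty$-stability passes to extensions \cite{TW}, (d) follows from (c).
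\end{proof}

\begin{cor}
If $\KP_\CC(\L)$ and $\KP_\CC(\Gamma)$ are only Morita equivalent, then parts \textup{(a)--(c)} of Theorem~\ref{main} hold with stable isomorphism in place of isomorphism. So does \textup{(d)}, provided that $\Gamma^0$ is also finite.
\end{cor}

\begin{proof}
Morita equivalent rings with countable sets of enough idempotents have isomorphic rings of finite matrices (see \cite[\S9]{AT}). The ring $\KP_\CC(\L)\odot M_\infty$ is the Kumjian-Pask algebra of $\L\times\Omega_1$, where $\Omega_1$ is the $1$-graph consisting of a single infinite path, and $C^*(\L\times\Omega_1)=C^*(\L)\otimes\Kk$. So we can apply (a)--(c) to these products. The last assertion follows as before.
\end{proof}

The next example shows that the phases in \eqref{defPsi} cannot be avoided, even for simple algebras.

\begin{example}\label{circle}
Let $\L$ be the rank-2 Bratteli diagram \cite{PRRS} with one vertex $v_n$ and one red loop $f_n$ at each level $n\geq0$, and with $4^n$ blue edges from $v_n$ to $v_{n-1}$ for $n\geq1$. Let the factorization rules permute $2^n$ of these edges cyclically and fix the others. Then $\KP_\CC(\L)$ is simple \cite[Corollary~7.8]{ACHR}. Up to scaling there is one invariant measure $\mu$, and on $v_0\L^\infty$ it is the uniform product measure. The paths fixed by $f_0$ have measure $\prod_{n\geq1}(1-2^{-n})>0$. So $H_\mu=\{0\}\times\Z$, and there is a circle of extreme traces.

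The automorphism $\gamma_{(1,2)}$ doubles the generator of each red edge. For an extreme trace $\tau$ we have
\[
\big|\tau\big(\gamma_{(1,2)}(s_{f_0}^j)\big)\big|\geq2^j\prod_{n\geq1}(1-2^{-n})\to\infty.
\]
Since $s_{f_0}$ is a unitary in the corner at $v_0$, the trace $\tau\circ\gamma_{(1,2)}$ is not positive. In Proposition~\ref{monomial} we have $\theta=\operatorname{id}$ and $\rho(0,j)=2^j$, and so $\Psi$ is the identity.
\end{example}

\begin{remark}
The simple $C^*$-algebras of rank-2 Bratteli diagrams are nonelementary A$\TT$-algebras \cite{PRRS}, and hence are $\Zz$-stable. So the isomorphism conjecture holds without any tensor factor for the simple algebras studied in \cite[\S7.2]{ACHR}. The converse of the conjecture fails even in the setting of Theorem~\ref{main}(d). The Leavitt algebra $L_2$ and its tensor square are Kumjian-Pask algebras of graphs with one vertex, and both graphs have $C^*$-algebra $\Oo_2$, but the two rings are not Morita equivalent \cite{AC}.
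\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} G. Abrams and M. Tomforde, \emph{Isomorphism and Morita equivalence of graph algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{ABC} P. Ara, M. Brustenga and G. Corti\~nas, \emph{$K$-theory of Leavitt path algebras}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{AC} P. Ara and G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem{ACHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, \emph{Kumjian-Pask algebras of higher-rank graphs}, Trans. Amer. Math. Soc. \textbf{365} (2013).\bibitem{BCFS} J. H. Brown, L. O. Clark, C. Farthing and A. Sims, \emph{Simplicity of algebras associated to \'etale groupoids}, Semigroup Forum \textbf{88} (2014).

\bibitem{CR} T. M. Carlsen and J. Rout, \emph{Diagonal-preserving graded isomorphisms of Steinberg algebras}, arXiv:1611.09749.

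\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{CFST} L. O. Clark, C. Farthing, A. Sims and M. Tomforde, \emph{A groupoid generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014).

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981).

\bibitem{Co} G. Corti\~nas, \emph{Algebraic v.\ topological $K$-theory: a friendly match}, in Lecture Notes in Math. \textbf{2008}, Springer, 2011.

\bibitem{CT1} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. \textbf{610} (2007).

\bibitem{CT2} G. Corti\~nas and A. Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218} (2008).

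\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981).

\bibitem{DM} M. Dadarlat and R. Meyer, \emph{E-theory for $C^*$-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012).

\bibitem{DEKM} I. Dell'Ambrogio, H. Emerson, T. Kandelaki and R. Meyer, \emph{A functorial equivariant $K$-theory spectrum and an equivariant Lefschetz formula}, preprint, 2011.

\bibitem{ERRS} S. Eilers, G. Restorff, E. Ruiz and A. P. W. S{\o}rensen, \emph{The complete classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J. \textbf{170} (2021).

\bibitem{El} G. Elek, \emph{Connes embeddings and von Neumann regular closures of amenable group algebras}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{ES} D. G. Evans and A. Sims, \emph{When is the Cuntz-Krieger algebra of a higher-rank graph approximately finite-dimensional?}, J. Funct. Anal. \textbf{263} (2012).

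\bibitem{G1} J. Gabe, \emph{Lifting theorems for completely positive maps}, J. Noncommut. Geom. \textbf{16} (2022).

\bibitem{G2} J. Gabe, \emph{Classification of $\Oo_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024).

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000).

\bibitem{LN} M. Land and T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. \textbf{371} (2018).

\bibitem{MN} R. Meyer and R. Nest, \emph{$C^*$-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013).

\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, \emph{Rank-two graphs whose $C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006).

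\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980).

\bibitem{RSY} I. Raeburn, A. Sims and T. Yeend, \emph{Higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{46} (2003).

\bibitem{RS} D. I. Robertson and A. Sims, \emph{Simplicity of $C^*$-algebras associated to higher-rank graphs}, Bull. Lond. Math. Soc. \textbf{39} (2007).

\bibitem{Ro} M. R{\o}rdam, \emph{The stable and the real rank of $\Zz$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{RT} E. Ruiz and M. Tomforde, \emph{Ideal-related $K$-theory for Leavitt path algebras and graph $C^*$-algebras}, Indiana Univ. Math. J. \textbf{62} (2013).

\bibitem{Th} A. Thom, \emph{$L^2$-invariants and rank metric}, in $C^*$-algebras and elliptic theory II, Birkh\"auser, 2008.

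\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{W} C. A. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989).

\end{thebibliography}

\end{document}
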